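\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemdef}[thm]{Lemma-Definition}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Algebraic approximations via periods of 2-forms]
{Algebraic approximations of abelian fibrations over a curve via periods of 2-forms}
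\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's theorem that a compact K\"ahler manifold fibered in
abelian varieties over a curve has an algebraic approximation. It covers the
equivariant tautological family and does not require local sections.
\end{abstract}

\maketitle

\section{Introduction}

A deformation of a compact K\"ahler manifold is an \emph{algebraic approximation} if
its projective members are dense near the central one. The Kodaira problem asks which
manifolds have such a deformation. All surfaces do, by Kodaira~\cite{Kod}, and so do
all threefolds, by Lin~\cite{Lin3}, whereas Voisin~\cite{Voi} found counterexamples in
each higher dimension.

For a fibration $f : X \to B$ in abelian varieties, one can look for an approximation
by cutting $X$ along an open cover of $B$ and regluing the pieces by translations.
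This is Kodaira's method for elliptic surfaces. It was carried out by
Claudon~\cite{Cla} when $f$ is smooth, and by Lin~\cite{Lin} when $B$ is a curve and
$f$ has arbitrary singular fibers. In the latter case, the Lie algebras of the smooth
fibers form a vector bundle with a canonical extension $\bar\cE$ to $B$, and regluing
by cocycles of $\bar\cE$ produces the \emph{tautological family} of $f$
(Definition~\ref{def-taut}). The purpose of this text is to give a simple proof of the
following result.

\begin{thm}\label{thm-taut}
Let $f : X \to B$ be a fibration from a compact K\"ahler manifold onto a smooth
projective curve, equivariant under a finite group $G$, whose general fiber is an
abelian variety. Then the $G$-equivariant tautological family
$$\Pi : \cX \to B \times V \to V := H^1(B,\bar\cE)^G$$
is $G$-equivariantly locally trivial over $B$ and is an algebraic approximation of $f$.
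\end{thm}

This is~\cite[Theorem 1.2]{Lin}, where $f$ is also assumed to have a local section at
every point of $B$. If one does not insist on the tautological family, it is enough to
reglue around a single orbit of smooth fibers, and $X$ may be singular. The next
statement contains~\cite[Corollary 1.3]{Lin}.

\begin{thm}\label{thm-orbit}
Let $f : X \to B$ and $G$ be as above, except that $X$ is only a compact K\"ahler
variety. Then $f$ has an algebraic approximation which is $G$-equivariantly locally
trivial over $B$, and trivial over the complement of one $G$-orbit in $B$.
\end{thm}

The proof in~\cite{Lin} produces multi-sections. It classifies the reglued fibrations
up to bimeromorphic equivalence by means of Saito's compactified Jacobians, controls
the class of $f$ with the relative Deligne complex of El Zein and Zucker, obtains
density from Zucker's $L^2$ Hodge theory, and concludes by Campana's criterion. We use
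none of these tools, and produce a line bundle instead.

Here is the argument when $G$ is trivial. Let $F$ be a general fiber, let $g = \dim F$,
and let $S$ be the space of holomorphic 2-forms on $X$ which restrict to zero on $F$.
A class $a \in H^2(X,\bQ)$ which is ample on $F$ has type $(1,1)$ exactly when
$a^g \cdot [\sigma] = 0$ for all $\sigma \in S$. Regluing by a cocycle $\xi$ preserves
$S$ and replaces $[\sigma]$ by $[\sigma] + \ell_\xi(\sigma)[F]$, where
$\ell_\xi(\sigma)$ is a Serre duality pairing on $B$. So $a$ becomes a divisor class
when
$$a^g \cdot [\sigma] + \ell_\xi(\sigma)\,(a^g \cdot [F]) = 0
\qquad \text{for all } \sigma \in S.$$
These are linear equations in $\xi$, and their solutions become dense as $a$ varies.
The singular fibers play no role, except in checking that $S$ pairs holomorphically
with $\bar\cE$. This check is needed only for Theorem~\ref{thm-taut}.

Several ingredients have precedents. The period formula is the analogue over a curve of
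the description of Tate--Shafarevich twists of Lagrangian fibrations as degenerate
twistor deformations, due to Markman~\cite{Mar}, Verbitsky~\cite{Ver}, and Abasheva and
Rogov~\cite{AR}. Deforming until a rational class has type $(1,1)$ is the idea of
Green's density criterion~\cite[\S5.3.4]{VoiII} and of Buchdahl's proof of Kodaira's
theorem~\cite{Buc}. Hacon and Wang~\cite[Theorem 1.4]{HW} recently combined this idea
with regluing by vertical vector fields. They allow a base of any dimension, but assume
that $X$ has canonical singularities and that a multiple of $K_X$ comes from the base,
and they rely on Takegoshi's theorems on higher direct images. Finally,
Lemma~\ref{lem-pol} adapts the projection of a K\"ahler class to the N\'eron--Severi
space from Boucksom~\cite[Theorem 1.2.13]{Bou}; see~\cite{Cam,CH} for related
projectivity criteria.

Section~\ref{sec-prelim} fixes the terminology and proves two general lemmas. We
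compute periods in Section~\ref{sec-twist}, deduce a density criterion in
Section~\ref{sec-ab}, and apply it in Section~\ref{sec-proof} to prove both theorems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Terminology}

Our conventions agree with~\cite[\S2.1]{Lin}. Varieties are reduced and irreducible. A
\emph{fibration} is a proper surjective holomorphic map with irreducible general fiber,
and $X_b$ denotes the fiber of $f : X \to B$ over $b$. Our deformations of $f$ have the
form $\cX \xrightarrow{q} B \times V \to V$, where $V$ is a finite-dimensional complex
vector space, $\cX \to V$ is proper and flat, and $q$ restricts to $f$ over $0 \in V$.

Such a deformation is an \emph{algebraic approximation} if the points $t$ for which
$\cX_t$ is Moishezon are dense in some neighborhood of $0$. If $X$ is a compact
K\"ahler manifold, then $\cX_t$ is K\"ahler for small $t$~\cite{KS}, so by Moishezon's
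theorem~\cite{Moi} we may replace ``Moishezon'' by ``projective''.

The deformation is \emph{$G$-equivariantly locally trivial over $B$} if the $G$-action
extends to $\cX$, with $q$ equivariant for the trivial action on $V$, and if there are
isomorphisms $q^{-1}(U_i \times V) \simeq f^{-1}(U_i) \times V$ over $U_i \times V$,
compatible with $G$, for some open cover $\{U_i\}$ of $B$ permuted by $G$.

We will often use that, by averaging, a surjective $G$-equivariant linear or affine map
remains surjective on $G$-fixed points.

\subsection{Classes which are ample on a fiber}

\begin{lem}\label{lem-pol}
Let $X$ be a compact K\"ahler manifold and $F \subset X$ a projective submanifold. Then
some class in $H^2(X,\bQ)$ restricts to an ample class on $F$.
\end{lem}

\begin{proof}
The image of $H^2(X,\bQ) \to H^2(F,\bQ)$ is a polarizable Hodge structure, hence
semisimple. Write it as $N \oplus T$, where $N$ is its space of Hodge classes and $T$
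is a Hodge substructure without nonzero Hodge classes. By semisimplicity every morphism
$T \to \bQ(-1)$ vanishes, so $T \cdot C = 0$ for every curve $C \subset F$.

Choose $a \in H^2(X,\bQ)$ so close to a K\"ahler class that $a^{1,1}$ is K\"ahler, and
let $n$ be the component of $a|_F$ in $N$. Let $e$ be a rational ample class on $F$,
small enough that $a^{1,1}|_F - e$ is K\"ahler. For every curve $C \subset F$ we have
$$(n - e) \cdot C = (a|_F - e) \cdot C = (a^{1,1}|_F - e) \cdot C > 0.$$
Thus $n$ is the sum of a nef and an ample $\bQ$-divisor class, and is ample by
Kleiman's theorem~\cite[Corollary 1.4.10]{Laz}. Any lift of $n$ to $H^2(X,\bQ)$ will do.
\end{proof}

\begin{lem}\label{lem-moi}
Let $f : X \to B$ be a fibration from a compact complex manifold onto a smooth
projective curve. If a line bundle $L$ on $X$ is ample on one smooth fiber $F = X_b$,
then $X$ is Moishezon.
\end{lem}

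\begin{proof}
Passing to a power, we assume that $L|_F$ is very ample and has no higher cohomology.
Then $f_*L$ is coherent and $(f_*L)_b \to H^0(F,L|_F)$ is onto, by Grauert's direct
image and base change theorems~\cite[Chapter III]{BS}. As $B$ is projective,
$f_*L \otimes M$ is globally generated for some very ample line bundle $M$. The
sections of $L \otimes f^*M$ and of $f^*M$ define a meromorphic map from $X$ to a
product of projective spaces, which is an immersion at the points of $F$.
\end{proof}

\section{Torus fibrations over a curve and their twists}\label{sec-twist}

Let $f : X \to B$ be a $G$-equivariant fibration from a compact variety onto a smooth
projective curve. We fix a $G$-invariant dense Zariski open subset $B^\star \subset B$
over which $f$ is smooth, with complex tori of dimension $g \ge 1$ as fibers. Let $F$
be one of these fibers. Set $X^\star := f^{-1}(B^\star)$ and
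$$\cE := f_*T_{X^\star/B^\star}.$$
This is a vector bundle on $B^\star$, whose fiber at $b$ is the Lie algebra of the group
of translations of $X_b$. A $C^\infty$ section $u$ of $\cE$ over $U \subset B^\star$
exponentiates to a fiberwise translation $\tr(u)$ of $f^{-1}(U)$. It is a
diffeomorphism, holomorphic if $u$ is, and $\tr(u+v) = \tr(u) \circ \tr(v)$.

\subsection{Twisting by translations}

Call a finite open cover $\fU = \{U_i\}_{i \in I}$ of $B$ \emph{adapted} if $G$ acts on
$I$ with $\gamma(U_i) = U_{\gamma i}$, and if $U_{ij} := U_i \cap U_j \subset B^\star$
for $i \ne j$. Let $Z^1(\fU,\cE)$ be the space of holomorphic \v{C}ech cocycles
$\xi = (\xi_{ij})$, where $\xi_{ij} \in \cE(U_{ij})$ for $i \ne j$ and $\xi_{ii} = 0$.
The \emph{twist} $X^\xi \to B$ is obtained from the spaces $X_i := f^{-1}(U_i)$ by
identifying $x \in X_j$ with $\tr(\xi_{ij})(x) \in X_i$ over $U_{ij}$.

\begin{lemdef}\label{lem-fam}
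Let $V$ be a finite-dimensional complex vector space. Let
$\xi : V \to Z^1(\fU,\cE)^G$ be a map with $\xi(0) = 0$ whose components are holomorphic
on $U_{ij} \times V$. Then the twists $\cX_t := X^{\xi(t)}$ form a deformation of $f$
which is $G$-equivariantly locally trivial over $B$. We call it the \emph{family of
twists} defined by $\xi$.
\end{lemdef}

\begin{proof}
Glue the products $X_i \times V$ by $(x,t) \mapsto (\tr(\xi_{ij}(t))(x),t)$. The
resulting space $\cX$ maps to $B \times V$ and equals $X_i \times V$ over
$U_i \times V$. Hence it is Hausdorff, and proper and flat over $V$. The invariance of
$\xi(t)$ gives
$\gamma \circ \tr(\xi_{ij}(t)) = \tr(\xi_{\gamma i,\gamma j}(t)) \circ \gamma$
for $\gamma \in G$. So the maps
$\gamma \times \mathrm{Id} : X_i \times V \to X_{\gamma i} \times V$ glue to the
required action.
\end{proof}

\subsection{Periods of a twist}

In the rest of this section, $X$ is a compact K\"ahler manifold. Define
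$$S := S(X) := \{\sigma \in H^0(X,\Omega^2_X) \mid
\text{the pullback of $\sigma$ to $X_b$ is zero for all } b \in B^\star\},$$
and define $S(X^\xi)$ in the same way.

Let $U \subset B^\star$ be a small disc with coordinate $z$. A section of $f$ and a
frame of $\cE$ over $U$ present $f^{-1}(U)$ as a quotient of $U \times \bC^g$, on which
$\tr(u)$ becomes $(z,w) \mapsto (z,w+u(z))$. In these coordinates, a holomorphic 2-form
on $f^{-1}(U)$ which pulls back to zero on the fibers reads
\begin{equation}\label{eq-local}
\sigma = \eta \wedge dz, \qquad \eta = \sum_{k=1}^g c_k(z)\,dw_k .
\end{equation}
Indeed, $c_k\,dz$ is the contraction of $\sigma$ with $\partial/\partial w_k$, so $c_k$
descends to $f^{-1}(U)$ and is constant on the compact fibers. For a $C^\infty$ section
$u$ of $\cE$, the contraction of $\sigma$ with $u$ is therefore the pullback of a
$(1,0)$-form $\la u,\sigma\ra = \sum_k c_k u_k\,dz$ on $U$, and
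\begin{equation}\label{eq-trans}
\tr(u)^*\sigma = \sigma + \sum_k c_k\,du_k \wedge dz = \sigma + f^*d\la u,\sigma\ra .
\end{equation}
In particular, $\tr(u)^*\sigma = \sigma$ when $u$ is holomorphic.

For $\xi \in Z^1(\fU,\cE)$ and $\sigma \in S$, let
$$\ell_\xi(\sigma) \in H^1(B,K_B) \simeq \bC$$
be the class of the cocycle $(\la \xi_{ij},\sigma\ra)$. Explicitly, if
$\la \xi_{ij},\sigma\ra = \theta_i - \theta_j$ for $C^\infty$ $(1,0)$-forms $\theta_i$ on
$U_i$, then the $d\theta_i$ glue to a 2-form on $B$, and $\ell_\xi(\sigma)$ is its
integral. The map $\ell : Z^1(\fU,\cE) \to S^\vee$ is linear and $G$-equivariant.

\begin{pro}\label{pro-period}
For every $\xi \in Z^1(\fU,\cE)$, there exist an isomorphism $S \to S(X^\xi)$, written
$\sigma \mapsto \sigma^\xi$, and a diffeomorphism $\psi : X \to X^\xi$ over $B$ which is
a translation on each fiber over $B^\star$, such that
$$\psi^*[\sigma^\xi] = [\sigma] + \ell_\xi(\sigma)\,[F] \in H^2(X,\bC).$$
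\end{pro}

\begin{proof}
Consider holomorphic 2-forms on the $X_i$ which pull back to zero on the fibers over
$B^\star$. By~\eqref{eq-trans} they are invariant under the $\tr(\xi_{ij})$, so they glue
on $X^\xi$ if and only if they glue on $X$. This gives the isomorphism.

Let $(\rho_k)$ be a partition of unity subordinate to $\fU$, and set
$u_i := \sum_k \rho_k\xi_{ik}$. Then $u_i - u_j = \xi_{ij}$. A point of
$U_i \setminus B^\star$ lies in no other $U_k$, so $u_i$ vanishes near it. The maps
$\tr(u_i)$ are thus diffeomorphisms of the whole of $X_i$, and they glue to a
diffeomorphism $\psi : X \to X^\xi$. By~\eqref{eq-trans},
$$\psi^*\sigma^\xi = \sigma + f^*d\la u_i,\sigma\ra \qquad \text{on } X_i.$$
The forms $d\la u_i,\sigma\ra$ glue to a 2-form on $B$ with integral $\ell_\xi(\sigma)$,
whose pullback has class $\ell_\xi(\sigma)[F]$.
\end{proof}

\subsection{A numerical criterion for being of type $(1,1)$}

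\begin{lem}\label{lem-type}
Let $a \in H^2(X,\bR)$ be a class whose restriction to $F$ is K\"ahler.
\begin{enumerate}[label=\roman*)]
\item We have $a^{2,0} \in S$, and $a|_{X_b}$ is K\"ahler for every $b \in B^\star$.
\item There is a positive definite Hermitian form $h$ on $S$, depending only on $a|_F$,
such that
$$a^g \cdot [\sigma] = h(\sigma,a^{2,0}) \qquad \text{for all } \sigma \in S.$$
\end{enumerate}
In particular, $a$ has type $(1,1)$ if and only if $a^g \cdot [\sigma] = 0$ for all
$\sigma \in S$.
\end{lem}

\begin{proof}
Represent $a$ by $\tau + \omega + \bar\tau$, where $\tau = a^{2,0}$ is a holomorphic
2-form and $\omega$ is a closed real $(1,1)$-form. Since $B^\star$ is connected, the
restriction to $F$ of a cohomology class of $X$ determines, by parallel transport, its
restriction to every $X_b$ with $b \in B^\star$.

i) The class of $\tau$ vanishes on $F$, hence on every such $X_b$. An exact holomorphic
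form on a torus is zero, so $\tau \in S$. Thus $a|_{X_b}$ has type $(1,1)$ and
corresponds to a Hermitian form on the Lie algebra of $X_b$. This form varies
continuously with $b$, is nondegenerate because $a^g \cdot [X_b] = a^g \cdot [F] > 0$,
and is positive for $X_b = F$. So it is positive for all $b \in B^\star$.

ii) For $\sigma,\sigma' \in S$, set
$$h(\sigma,\sigma') := g\int_X \sigma \wedge \overline{\sigma'} \wedge \omega^{g-1}.$$
We have $\sigma \wedge \tau = 0$ by~\eqref{eq-local}. Comparing types, we get
$$a^g \cdot [\sigma] = \int_X \sigma \wedge (\omega + \bar\tau)^g = h(\sigma,\tau).$$
Write $\sigma = \eta \wedge dz$ and $\sigma' = \eta' \wedge dz$ as in~\eqref{eq-local}.
As $X \setminus X^\star$ has measure zero, $h(\sigma,\sigma')$ is the integral over
$B^\star$ of the 2-form given locally by
$$g\left(\int_{X_z} \sqrt{-1}\,\eta \wedge \overline{\eta'} \wedge \omega^{g-1}\right)
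\sqrt{-1}\,dz \wedge d\bar z .$$
The forms $\eta$ and $\eta'$ are closed on $X_z$, so the inner integral depends on
$\omega$ only through the class $a|_{X_z}$. Hence $h$ depends only on $a|_F$. By i), we
may compute the inner integral with a K\"ahler form on $X_z$ in place of $\omega$. It is
therefore positive whenever $\eta = \eta'$ is nonzero on $X_z$, and $h$ is positive
definite.
\end{proof}

\section{Twists of fibrations in abelian varieties}\label{sec-ab}

We keep the notation of Section~\ref{sec-twist}, with $X$ a compact K\"ahler manifold,
and assume moreover that $F$ is an abelian variety. Both theorems will follow from the
next criterion.

\begin{pro}\label{pro-dense}
Let $\xi : V \to Z^1(\fU,\cE)^G$ be as in Lemma-Definition~\ref{lem-fam}. If
$t \mapsto \ell_{\xi(t)}$ is a surjective linear map $V \to (S^\vee)^G$, then the family
of twists defined by $\xi$ is an algebraic approximation of $f$.
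\end{pro}

\begin{proof}
By Lemma~\ref{lem-pol} and Lemma~\ref{lem-type}~i), some class $a_0 \in H^2(X,\bQ)$ is
K\"ahler on every fiber over $B^\star$. After averaging, $a_0$ is $G$-invariant. Set
$\delta := a_0^g \cdot [F] > 0$ and
$$A := \{a \in H^2(X,\bR) \mid a|_{X_b} = a_0|_{X_b} \text{ for all } b \in B^\star\}.$$
This is a $G$-stable affine subspace defined over $\bQ$. Consider the $G$-equivariant map
$$\lambda : A \to S^\vee, \qquad
\lambda(a)(\sigma) := -\frac{1}{\delta}\,a^g \cdot [\sigma]
= -\frac{1}{\delta}\,h(\sigma,a^{2,0}),$$
where $h$ is the form of Lemma~\ref{lem-type}. As $h$ is the same for all $a \in A$, the
map $\lambda$ is real affine. It is surjective, because $h$ is nondegenerate and $A$ is
stable under adding $[\tau + \bar\tau]$ for any $\tau \in S$. Hence
$\lambda(A^G) = (S^\vee)^G$. Since $A^G_\bQ := A^G \cap H^2(X,\bQ)$ is dense in $A^G$,
its image is dense in $(S^\vee)^G$. A surjective linear map is open, so
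$$V' := \{t \in V \mid \ell_{\xi(t)} = \lambda(a) \text{ for some } a \in A^G_\bQ\}$$
is dense in $V$.

Let $t \in V'$ lie in a neighborhood of $0$ over which all members are K\"ahler, and
choose $a \in A^G_\bQ$ with $\ell_{\xi(t)} = \lambda(a)$. Use the diffeomorphism $\psi$
of Proposition~\ref{pro-period} to regard $a$ as a class on $\cX_t$. It is still
K\"ahler on $F$, since translations act trivially on the cohomology of a torus. For
every $\sigma \in S$, we have
$$a^g \cdot [\sigma^{\xi(t)}] = a^g \cdot [\sigma] + \delta\,\ell_{\xi(t)}(\sigma) = 0 .$$
By Lemma~\ref{lem-type} applied to $\cX_t \to B$, the class $a$ has type $(1,1)$ on
$\cX_t$. By the Lefschetz $(1,1)$-theorem, a positive multiple of $a$ is the first Chern
class of a line bundle. This line bundle is ample on $F$, so $\cX_t$ is Moishezon by
Lemma~\ref{lem-moi}.
\end{proof}

\begin{rem}
Although the definition of an algebraic approximation only concerns small $t$, the
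Moishezon members are dense in all of $V$, by analytic continuation. The pairs $(a,t)$
with $\lambda(a) = \ell_{\xi(t)}$ form a real affine subspace $P \subset A^G \times V$
which projects onto both factors. By~\cite[Chapter III]{BS}, the spaces
$H^2(\cX_t,\cO)$ form a holomorphic vector bundle over the complement of a proper
analytic subset of $V$. The preimage $P^\circ \subset P$ of this complement is open,
dense and connected. Since $\psi$ varies continuously with $t$, the class $a$ comes from
$H^2(\cX,\bR)$, so its image in $H^2(\cX_t,\cO)$ is real analytic in
$(a,t) \in P^\circ$. The computation above, which is valid for real $a$, shows that this
image vanishes for small $t$. So it vanishes on $P^\circ$. On the dense subset of
$P^\circ$ where $a$ is rational, the exponential sequence and Lemma~\ref{lem-moi} show
that $\cX_t$ is Moishezon.
\end{rem}

\section{Two families of twists which are algebraic approximations}\label{sec-proof}

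\subsection{Twisting around one orbit}

\begin{proof}[Proof of Theorem~\ref{thm-orbit}]
Choose $B^\star$ as in Section~\ref{sec-twist}. If $X$ is singular, functorial
resolution~\cite{Wlo} gives a $G$-equivariant projective desingularization
$\tilde X \to X$ which is an isomorphism over the smooth locus, and in particular over
$X^\star$. The manifold $\tilde X$ is K\"ahler~\cite[Lemma 4.4]{Fuj}. Each cocycle $\xi$
twists both spaces, and the induced map $\tilde X^\xi \to X^\xi$ is bimeromorphic. A
family of twists which approximates $\tilde X$ therefore gives one which approximates
$X$, and we may assume that $X$ is smooth.

Fix $p \in B^\star$. Let $U_0 := B \setminus Gp$, and let $U_1 \subset B^\star$ be a
$G$-invariant union of disjoint small discs centered at the points of $Gp$. The cover
$\fU = \{U_0,U_1\}$ is adapted. A cocycle $\xi$ is just a section
$\xi_{10} \in \cE(U_1 \setminus Gp)$, and Stokes' formula gives
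$$\ell_\xi(\sigma) = 2\pi\sqrt{-1}\sum_{x \in Gp} \mathrm{Res}_x \la \xi_{10},\sigma\ra .$$
Suppose that $\sigma \in S$ satisfies $\ell_\xi(\sigma) = 0$ for all $\xi$. On the disc
around $p$, take $\xi_{10} = z^{-k}v$, where $z$ is a coordinate centered at $p$,
$k \ge 1$, and $v$ is any holomorphic section of $\cE$. On the other discs, take
$\xi_{10} = 0$. We find that all Taylor coefficients of $\la v,\sigma\ra$ at $p$ vanish.
By~\eqref{eq-local}, $\sigma$ vanishes near $X_p$, so $\sigma = 0$.

Thus $\ell : Z^1(\fU,\cE) \to S^\vee$ is surjective, and so is
$Z^1(\fU,\cE)^G \to (S^\vee)^G$. Choose a subspace $V \subset Z^1(\fU,\cE)^G$ mapping
isomorphically onto $(S^\vee)^G$. By Lemma-Definition~\ref{lem-fam} and
Proposition~\ref{pro-dense}, the family of twists defined by the inclusion of $V$ is a
$G$-equivariantly locally trivial algebraic approximation. It is a product over $U_0$.
\end{proof}

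\subsection{The tautological family}

Let $f$ be as in Theorem~\ref{thm-taut} and $B^\star$ as in Section~\ref{sec-twist}.
One may take for $B^\star$ the set of all regular values of $f$, as in~\cite{Lin},
because deformations of complex tori are tori~\cite{Cat}. We first recall the
definition of $\bar\cE$.

Let $\cH$ be the flat bundle on $B^\star$ with fibers $H^{2g-1}(X_b,\bC)$ and
$\cF^\bullet$ its Hodge filtration. Poincar\'e duality gives
$$\cE \simeq \cH/\cF^g\cH = R^gf_*\Omega^{g-1}_{X^\star/B^\star}.$$
Here a vector $v$ corresponds to the class $\theta_v \in H^{g-1,g}(X_b)$ such that
$\int_{X_b}\theta_v \wedge \eta = \eta(v)$ for every holomorphic 1-form $\eta$ on $X_b$.
One sets $\bar\cE := \bar\cH/\cF^g\bar\cH$, where $\bar\cH$ is Deligne's canonical
extension. This is a $G$-equivariant vector bundle on $B$ extending $\cE$.

We only need the usual description of this bundle by logarithmic forms. Let
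$\Sigma := B \setminus B^\star$. Blow up $X$ over $\Sigma$ to obtain a fibration
$f' : X' \to B$ such that $X'$ is smooth and $D := f'^{-1}(\Sigma)_{\mathrm{red}}$ has
normal crossings. Then, by Steenbrink (see~\cite[p.~130]{Zuc}),
\begin{equation}\label{eq-log}
\bar\cE \simeq R^gf'_*\Omega^{g-1}_{X'/B}(\log D),
\end{equation}
where $\Omega^\bullet_{X'/B}(\log D)$ is the quotient of the algebra
$\Omega^\bullet_{X'}(\log D)$ by the ideal generated by $f'^*\Omega^1_B(\log\Sigma)$.
This is a statement about projective morphisms over a disc. It applies here because, by
Theorem~\ref{thm-orbit}, $f$ is isomorphic locally over $B$ to a fibration with
projective total space.

If $\fU$ is an adapted cover by Stein open sets, then
$Z^1(\fU,\cE) = Z^1(\fU,\bar\cE)$ maps onto $H^1(B,\bar\cE)$, and the same holds for
$G$-invariants. So maps $\xi$ as in the following definition exist, and can even be
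chosen linear.

\begin{Def}\label{def-taut}
Let $V := H^1(B,\bar\cE)^G$. Let $\xi : V \to Z^1(\fU,\cE)^G$ be as in
Lemma-Definition~\ref{lem-fam}, and such that $\xi(t)$ represents $t$ for every $t$. The
family of twists defined by $\xi$ is the \emph{$G$-equivariant tautological family}
of $f$.
\end{Def}

When $f$ has local sections everywhere, this is the family constructed at the end
of~\cite[\S4.3]{Lin}. There each $X_i$ is first identified, through a local section,
with a piece of a Jacobian fibration. Undoing these identifications turns the gluing
maps into our $\tr(\xi_{ij}(t))$. We prove Theorem~\ref{thm-taut} for every choice of
$\fU$ and $\xi$.

\begin{lem}\label{lem-ext}
For every $\sigma \in S$, the morphism $\la \cdot,\sigma\ra : \cE \to K_{B^\star}$
extends to a morphism $\bar\cE \to K_B$.
\end{lem}

\begin{proof}
We work over a disc with coordinate $z$ centered at a point of $\Sigma$, and pull
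$\sigma$ back to $X'$. By~\eqref{eq-local} and continuity, $dz \wedge \sigma = 0$. Near a
smooth point of $D$, we can write $z = x^m$ for a local equation $x$ of $D$, so
$dx \wedge \sigma = 0$. The product of any logarithmic form with $\sigma$ is therefore
holomorphic at the smooth points of $D$, hence everywhere by Hartogs' theorem. As
$\frac{dz}{z} \wedge \sigma = 0$, we obtain a morphism
$$\wedge\,\sigma : \Omega^{g-1}_{X'/B}(\log D) \to K_{X'}.$$
By~\eqref{eq-log}, it induces the first arrow of
$$\bar\cE \to R^gf'_*K_{X'} \to K_B .$$
The second arrow is integration along the fibers: the direct image of a
$\bar\partial$-closed $(g+1,g)$-form is a $\bar\partial$-closed $(1,0)$-current, that
is, a holomorphic 1-form. Over $B^\star$, where $\sigma = \eta \wedge dz$, the
composition sends $v$ to
$\left(\int_{X_z}\theta_v \wedge \eta\right)dz = \eta(v)\,dz = \la v,\sigma\ra$.
\end{proof}

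\begin{proof}[Proof of Theorem~\ref{thm-taut}]
The tautological family is $G$-equivariantly locally trivial over $B$ by
Lemma-Definition~\ref{lem-fam}. Lemma~\ref{lem-ext} gives a $G$-equivariant linear map
$$S \to H^0(B,\bar\cE^\vee \otimes K_B),$$
which is injective by~\eqref{eq-local}. By Serre duality on $B$, its transpose is a
surjection $H^1(B,\bar\cE) \to S^\vee$. This surjection sends the class of a cocycle
$\zeta$ to $\ell_\zeta$, by the definition of $\ell$. Taking $G$-invariants, we see that
$t \mapsto \ell_{\xi(t)}$ is a surjective linear map $V \to (S^\vee)^G$.
Proposition~\ref{pro-dense} concludes the proof.
\end{proof}

\end{document}
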